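\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}(#1)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\PiN}{\Pi^{\otimes N}}
\newcommand{\Hc}{\hat H_{\rm c}}
\newcommand{\Hq}{\hat H_{\rm q}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\begin{document}

\title{Quantum coding at the entropy threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
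\maketitle

\section*{Abstract}

A string of $N$ unknown pure signals can be stored faithfully in slightly
more than $NS$ qubits, where $S$ is the entropy of the source. We find the
limit of the best average fidelity across the window of width $\sqrt N$
around $NS$, for every finite ensemble. This gives the exact second-order
term in the number of qubits. For ``rigid'' sources the limit is a
bivariate normal probability, and truncating an indeterminate-length code
attains it. For all other sources it is the value of a Gaussian variational
problem, and it strictly exceeds what projection onto a subspace can give.

\section*{Introduction}

A coding theorem locates a threshold. Schumacher and Westmoreland
\cite{SW} located it for indeterminate-length quantum codes. If a simply
condensed string of $N$ codewords is truncated, the fidelity tends to one
when the number of qubits kept per codeword exceeds the average length, and
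to zero when it falls short. For a good code this recovers the noiseless
coding theorem \cite{qcompress,converse}, with its threshold at $NS$ qubits.
In their setting the encoder is {\em blind}, meaning that it is not told
which signals were emitted, and success is measured by the {\em average
fidelity} of the signals.

The passage from zero to one takes place over about $\sqrt N$ qubits. Its
shape is known for two neighboring problems. Suppose that
$NS+a\sigma\sqrt N$ qubits are kept, where $\sigma^2$ is the variance of
$-\log\rho$, and let $\Phi$ be the normal distribution function. For a
{\em visible} encoder, which is told the signals, the work of Hayashi
\cite{hayashi} and of Datta and Leditzky \cite{DL} gives the limit
$\Phi(a)$. For a blind encoder judged by {\em entanglement fidelity}, a
stricter criterion, Abdelhadi and Renes \cite{AR} obtained $\Phi(a)^2$.
Under that criterion Berta and Yao \cite{BY} have since found the strong
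converse exponent, and Farber and Gour \cite{FG} have shown that spectral
projection is exactly optimal at every block length.

For blind coding with average fidelity, these results give only the bounds
$\Phi(a)^2$ and $\Phi(a)$. As far as we know, nothing sharper has been
shown. Recent work on this problem concerns one-shot bounds \cite{CPL} and
the strong converse for mixed signals \cite{kuroiwa}. The obstacle is that
the answer depends on the signals themselves and not just on $\rho$.

This paper determines the answer. We first analyze truncation, and prove by
an elementary argument that no scheme improves on it at order $\sqrt N$ when
the source is rigid. A generic source with more signals than dimensions is
rigid.

We then treat arbitrary sources. If a source is not rigid, a blind encoder
can shorten its codewords by pushing the signals slightly closer together.
We show that this operation, together with collective operations on the
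fluctuations of the string, achieves everything that can be achieved. From
the resulting formula we deduce that projection is optimal only for rigid
sources. We also deduce that blind coding costs strictly more than visible
coding at order $\sqrt N$, unless every signal is an eigenvector of $\rho$.

\section{Truncated codes}

\subsection{How much fidelity?} \label{results-sec}

The source emits the unit vector $\psi_x$ with probability $p_x>0$, where
$x$ ranges over a finite set. The signals span a space $\cH$, on which
$\rho=\sum_x p_x\proj{\psi_x}$ is invertible. We call $H=-\log\rho$ the
{\em ideal length} observable (logarithms are to base 2). In the state
$\rho$ it has mean $S$ and variance $\sigma^2$. We assume $\sigma>0$, which
excludes only a maximally mixed $\rho$. With $h_x=\ip{\psi_x}{H\psi_x}$, put
\begin{equation}
  r=\frac{1}{\sigma^2}\sum_x p_x(h_x-S)^2 .
\end{equation}
This is the fraction of the variance that is due to the choice of signal.
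The rest is due to the indeterminacy of length within each signal. Thus
$0\le r\le1$, and $r=1$ just when every signal is an eigenvector of $\rho$.

Write $\psi=\psi_{x_1}\otimes\cdots\otimes\psi_{x_N}$ for a string of
independent signals. The best average fidelity with $\ell$ qubits is
\begin{equation}
  F_N(\ell)=\max_{\mathcal E,\mathcal D}\;
  \E\,\bra\psi\,\mathcal D\circ\mathcal E(\proj\psi)\,\ket\psi ,
\end{equation}
where $\mathcal E$ is any channel into $\ell$ qubits and $\mathcal D$ is any
channel back. For $0<\epsilon<1$, let $\ell(N,\epsilon)$ be the least $\ell$
with $F_N(\ell)\ge1-\epsilon$.

Let $\cA$ be the algebra of operators that have every signal as an
eigenvector. We call the source {\em rigid} if every element of $\cA$
commutes with $\rho$. If $L\psi_x=f_x\psi_x$ for all $x$, then some
polynomial in $L$, which we denote $\bar L$, has the conjugate eigenvalues
$\bar f_x$. It follows that
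\begin{equation}
  L\rho=\sum_x p_xf_x\proj{\psi_x}=\rho\bar L^\dagger . \label{conj}
\end{equation}

Both kinds of source are common. Let $d=\dim\cH$. If the source has $d+1$
signals of which any $d$ are independent, then $\cA$ contains only scalars
and the source is rigid. This covers every qubit source with three or more
distinct states. If instead the signals are linearly independent, we may
choose the $f_x$ real and distinct. By Equation~\ref{conj}, this $L$ commutes
with $\rho$ only if it is Hermitian. Such a source is therefore rigid only
when its signals are orthogonal.

We need two functions. Let $Z$ be a standard normal variable, with density
$\varphi$. The probability that two standard normal variables with
correlation $r$ are both at most $a$ is
\begin{equation}
  \Phi_r(a)=\E\left[\Phi\!\left(\frac{a-\sqrt r\,Z}{\sqrt{1-r}}\right)^{2}\right]
  \quad(r<1),\qquad \Phi_1=\Phi .
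\end{equation}
Let $\varphi_a(t)=\varphi(t)\ind{t\le a}$, and define
\begin{equation}
  g(a)=\sup_\mu\left(\int\sqrt{\varphi(t)\,(\mu*\varphi_a)(t)}\;dt\right)^{2},
  \label{gdef}
\end{equation}
where $\mu$ ranges over finitely supported probability measures on
$[0,\infty)$.

We will prove the following statements.
\begin{enumerate}
\item[(A)] There is a continuous, strictly increasing function $F_\infty$
  from the real line onto $(0,1)$ such that $F_N(\ell_N)\to F_\infty(a)$
  whenever $(\ell_N-NS)/(\sigma\sqrt N)\to a$. Consequently
  \begin{equation}
    \ell(N,\epsilon)=NS+\sigma\sqrt N\,F_\infty^{-1}(1-\epsilon)+o(\sqrt N).
    \label{rate}
  \end{equation}
  If $r=1$ then $F_\infty=\Phi$. Otherwise $F_\infty$ is given by
  Equations~\ref{Gdef} and~\ref{formula}.
\item[(B)] For a rigid source $F_\infty=\Phi_r$, and the remainder in
  Equation~\ref{rate} is $O(\log N)$.
\item[(C)] For every other source, $F_\infty(a)>\Phi_r(a)$ for all $a$.
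\item[(D)] If $r<1$, then for all $a$,
  \[
    F_\infty(a)\le\E\,g\!\left(\frac{a-\sqrt r\,Z}{\sqrt{1-r}}\right)<\Phi(a).
  \]
\item[(E)] For two distinct, non-orthogonal, equally likely signals,
  $F_\infty=g$, whatever their overlap.
\end{enumerate}

\subsection{Short codewords}

Let $Q_t$ project onto the subspace of $\cH^{\otimes N}$ on which
$H_1+\cdots+H_N\le t$. The quantum Shannon-Fano code of \cite{SW}, applied to
the whole block, gives an eigenvector of $\rho^{\otimes N}$ with eigenvalue
$\lambda$ a codeword of length $\lceil-\log\lambda\rceil$. Truncating after
$\ell$ qubits and padding with zeros therefore transmits the range of
$Q_\ell$ perfectly. By the estimate in Section~2.2 of \cite{SW}, the average
fidelity is at least $T_N(\ell)$, where
\begin{equation}
  T_N(t)=\E\,\ip{\psi}{Q_t\psi}^2 .
\end{equation}

Imagine measuring $H$ on two copies of the same random signal. The two
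results have mean $S$, variance $\sigma^2$ and correlation $r$. Now $T_N(t)$
is the probability that, in $N$ independent trials, both sums are at most
$t$. The Berry-Esseen theorem in two dimensions \cite{BR}, or in one if
$r=1$, gives
\begin{equation}
  T_N(t)=\Phi_r\!\left(\frac{t-NS}{\sigma\sqrt N}\right)+O(N^{-1/2})
  \label{BE}
\end{equation}
uniformly in $t$.

The same limit describes the {\em projection scheme} \cite{qcompress}, which
measures a projection $Q$ of rank at most $2^\ell$ and substitutes a fixed
state on failure. Its fidelity is within $\|\rho\|^N$ of $\E\|Q\psi\|^4$.
For any $\gamma>0$ we have
$\|Q\psi\|\le\|Q_{\ell+\gamma}\psi\|+\|Q(1-Q_{\ell+\gamma})\psi\|$, and the
last term has mean square at most $2^{-\gamma}$. So the best projection
scheme has the limiting fidelity $\Phi_r(a)$.

The encoder might do better by processing the string first. Define
\begin{equation}
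  G_N(t)=\max\sum_k\E\,|\ip{\psi}{Q_tK_k\psi}|^2,
  \qquad \sum_kK_k^\dagger K_k\le1 .
\end{equation}
We can complete the Kraus operators $Q_\ell K_k$ to a channel and follow it
with the truncated code. Hence $F_N(\ell)\ge G_N(\ell)$.

For the reverse comparison we use the device of the usual strong converse
\cite{converse,hayashi}. Let $K_k$ be Kraus operators of
$\mathcal D\circ\mathcal E$, and put $Q'=1-Q_{\ell+\gamma}$. Every decoded
state is bounded by $\mathcal D(1)$, which has trace $2^\ell$. Thus
\[
  \sum_k\E\,|\ip{\psi}{Q'K_k\psi}|^2
  \le\tr\left[Q'\rho^{\otimes N}Q'\,\mathcal D(1)\right]\le2^{-\gamma}.
\]
The triangle inequality now gives
\begin{equation}
  \sqrt{G_N(\ell)}\le\sqrt{F_N(\ell)}\le\sqrt{G_N(\ell+\gamma)}+2^{-\gamma/2}.
  \label{reduce}
\end{equation}
It is therefore enough to study $G_N$.

\subsection{Rigid sources} \label{rigid-sec}

Attach to each signal a {\em label} system with orthonormal basis $\ket x$,
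and put
\[
  \Psi=\sum_x\sqrt{p_x}\,\psi_x\otimes\ket x,\qquad
  \Pi=\sum_x\proj{\psi_x}\otimes\proj x .
\]
For any operator $K$ on the signals,
$\E|\ip{\psi}{K\psi}|^2=\|\PiN K\Psi^{\otimes N}\|^2$.

Let $\Gamma$ project onto the space of all vectors $K\Psi$, with $K$ an
operator on $\cH$. Such a vector lies in the range of $\Pi$ just when
$K\in\cA$. So the ranges of $\Pi$ and $\Gamma$ intersect in $\cA\Psi$, whose
projection we call $\Pi_\cA$. Then
\[
  \Pi\Gamma=\Pi_\cA+(\Pi-\Pi_\cA)(\Gamma-\Pi_\cA),
\]
and the last term has norm at most some $\theta\in(0,1)$. We take tensor
powers, as in the theory of maximal correlation \cite{witsenhausen}. With
$\hat m=\sum_i(1-\Pi_\cA)_i$, the operator $(\Pi\Gamma)^{\otimes N}$ commutes
with $\hat m$, and
\begin{equation}
  \left\|(\Pi\Gamma)^{\otimes N}\,\ind{\hat m=m}\right\|\le\theta^m .
  \label{gap}
\end{equation}
This holds for every source.

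Now let the source be rigid. Write
$\rho=\sum_\alpha\lambda_\alpha\proj\alpha$, and let $\Delta$ be the
difference between the extreme eigenvalues of $H$. If
$\lambda_\alpha\ne\lambda_\beta$, then $\ket\alpha\!\bra\beta\Psi$ is
orthogonal to $\cA\Psi$, because its inner product with $L\Psi$ is
$\lambda_\beta\overline{L_{\alpha\beta}}=0$. The operator
$K_k'=Q_tK_k(1-Q_{t+\gamma})$ lowers the ideal length by more than $\gamma$.
It is thus a combination of products of matrix units, each product having at
least $\gamma/\Delta$ factors of this kind. So $K_k'\Psi^{\otimes N}$ lies in
the subspace $\hat m\ge\gamma/\Delta$, and Equation~\ref{gap} gives
\[
  \sum_k\E\,|\ip{\psi}{K_k'\psi}|^2\le\theta^{2\gamma/\Delta}.
\]
The rest of $Q_tK_k$ obeys
\[
  \sum_k|\ip{Q_t\psi}{K_kQ_{t+\gamma}\psi}|^2
  \le\|Q_t\psi\|^2\,\|Q_{t+\gamma}\psi\|^2\le\ip{\psi}{Q_{t+\gamma}\psi}^2 .
\]
Together with Equation~\ref{reduce}, these show that for all $N$, $\ell$ and
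$\gamma>0$,
\begin{equation}
  \sqrt{T_N(\ell)}\le\sqrt{F_N(\ell)}
  \le\sqrt{T_N(\ell+2\gamma)}+2^{-\gamma/2}+\theta^{\gamma/\Delta}.
\end{equation}

Take $\gamma$ to be a large multiple of $\log N$ and apply
Equation~\ref{BE}. We find, uniformly in $\ell$,
\begin{equation}
  F_N(\ell)=\Phi_r\!\left(\frac{\ell-NS}{\sigma\sqrt N}\right)
  +O\!\left(\frac{\log N}{\sqrt N}\right).
\end{equation}
Since $\Phi_r$ has a continuous positive derivative, this proves (B). For a
rigid source, the truncated Shannon-Fano code comes within $O(\log N)$
qubits of the best possible scheme.

\section{General sources}

\subsection{Sectors and fluctuations}

Join two labels by an edge when their signals are not orthogonal. The
connected components of this graph are the {\em sectors} of the source,
familiar from \cite{sectors}. Sector $c$ has probability $q_c$, and its
signals span a subspace $\cH_c$. These subspaces are mutually orthogonal,
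and they are preserved by $\rho$ and by $\cA$.

If $r=1$, then $\rho$ is a scalar on each $\cH_c$, so the source is rigid and
(B) applies. {\em From now on we assume $r<1$.}

Let $\cK_c$ be the tensor product of $\cH_c$ with the span of its labels. We
work within $\cK=\bigoplus_c\cK_c$. Write $\Psi=\sum_c\sqrt{q_c}\,\Psi_c$
with unit vectors $\Psi_c\in\cK_c$, and put
\[
  P=\sum_c\proj{\Psi_c}\le\Pi_\cA\le\Pi,\qquad \cK_0=(1-P)\cK .
\]
A Hermitian operator $\xi$ on $\cK$ is {\em centered} if it preserves each
$\cK_c$ and $\ip{\Psi_c}{\xi\Psi_c}=0$ for all $c$. In that case
$\xi\Psi\in\cK_0$. The letter $A$ will always denote a centered operator
acting on the signal alone, and $B$ one acting on the label alone. Let
$\bar h_c=\ip{\Psi_c}{H\Psi_c}$, and let $H_0$ be the centered operator equal
to $H-\bar h_c$ on $\cH_c$. We write $\sigma_0^2$ for the variance of
$\bar h_c$ under $q$.

Throughout, $\delta=N^{-1/2}$. For centered $\xi$ we define
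\[
  \xi^{(N)}=\delta\sum_{i=1}^N\xi_i,\qquad U_N(\xi)=\exp(i\xi^{(N)}).
\]

The string of sectors $\bc=(c_1,\ldots,c_N)$ can be measured without
disturbing the signals, so the encoder may treat each $\bc$ separately. Put
$\Psi_\bc=\bigotimes_i\Psi_{c_i}$ and
\begin{equation}
  G(b|\bc)=\max\sum_k\|\PiN QK_k\Psi_\bc\|^2,\qquad
  Q=\ind{H_0^{(N)}\le b},
\end{equation}
where the $K_k$ act on $\bigotimes_i\cH_{c_i}$ and
$\sum_kK_k^\dagger K_k\le1$. Then
\begin{equation}
  G_N(t)=\E\,G\!\left(\delta\Bigl(t-\sum_i\bar h_{c_i}\Bigr)\,\Big|\,\bc\right).
  \label{condition}
\end{equation}
Until Section~\ref{count-sec}, we fix $b$ and a sequence of strings $\bc$
whose frequencies tend to $q$.

The fluctuations $\xi^{(N)}$ behave like oscillator variables \cite{qclt}.
Let $\cF$ be the bosonic Fock space over the finite-dimensional space
$\cK_0$, with vacuum $\Omega$. For $y\in\cK_0$, let $R(y)$ be the sum of the
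creation and annihilation operators for $y$. Put $W(y)=e^{iR(y)}$, and let
$D(y)=W(-iy)$ be the displacement operator. With inner products antilinear
in the first slot,
\begin{gather}
  W(y)W(y')=e^{-i\Im\ip{y}{y'}}W(y+y'),\qquad
  \ip{\Omega}{W(y)\Omega}=e^{-\|y\|^2/2},\nonumber\\
  D(v)^\dagger R(y)D(v)=R(y)+2\Re\ip{y}{v}. \label{weyl}
\end{gather}
Write $\hat\xi=R(\xi\Psi)$. Let $\hat\Pi$ project onto the states that have
no quanta in the modes $(1-\Pi)\cK$.

The form of the central limit theorem that we need is easy to check. Let
\[
  y_N=U_N(\xi_1)\cdots U_N(\xi_m)\Psi_\bc,\qquad
  y=e^{i\hat\xi_1}\cdots e^{i\hat\xi_m}\Omega ,
\]
where $\xi_1,\ldots,\xi_m$ is now a list of centered operators. Define
$y_N'$ and $y'$ from a second list in the same way. Then
\begin{equation}
  \ip{y_N'}{y_N}\to\ip{y'}{y},\qquad
  \ip{y_N'}{\PiN y_N}\to\ip{y'}{\hat\Pi y}. \label{clt}
\end{equation}
Indeed, the left sides are products over sites. Expanding each factor to
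order $\delta^2$, with error $O(\delta^3)$, shows that the second limit is
\[
  \exp\left(\kappa+\overline{\kappa'}
  +\sum_{j,k}\ip{\xi_j'\Psi}{\Pi\,\xi_k\Psi}\right),\qquad
  \kappa=-\frac12\sum_j\|\xi_j\Psi\|^2-\sum_{j<k}\ip{\xi_j\Psi}{\xi_k\Psi}.
\]
This is the matrix element of $\hat\Pi$ between the coherent states $y'$ and
$y$. The first limit is obtained by replacing $\Pi$ with 1.

\subsection{The Gaussian problem} \label{gauss-sec}

Let $\cM$ be the von Neumann algebra generated by the operators
$e^{i\hat A}$. It describes collective operations on the signals. The
limiting length observable is
\[
  \hat H=R(H_0\Psi)=\Hc+\Hq,\qquad
  \Hc=R(\Pi H_0\Psi),\quad \Hq=R((1-\Pi)H_0\Psi).
\]
In the vacuum, $\Hc$ and $\Hq$ are independent normal variables with
variances $r\sigma^2-\sigma_0^2$ and $\sigma_1^2=(1-r)\sigma^2>0$. Both
commute with $\cM$. For $\hat H$ does, since
$\ip{H_0\Psi}{A\Psi}=\tr\rho H_0A$ is real; and $\Hc$ does, since it equals
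$\hat B$ for the diagonal $B$ with entries $h_x-\bar h_c$.

The encoder has a further resource, which is described by the cone
\begin{equation}
  \cC=\Bigl\{\,v=-(1-\Pi)J\Psi\;:\;
  J=\tfrac12\sum_jL_j^\dagger L_j,\ \ L_j\in\cA\,\Bigr\}. \label{cone}
\end{equation}
For $v\in\cC$ we have $D(v)^\dagger\hat HD(v)=\hat H-s(v)$, where
\begin{align*}
  s(v)=-2\ip{H_0\Psi}{v}
  &=\sum_j\left(\tr\rho HL_j^\dagger L_j-\tr HL_j\rho L_j^\dagger\right)\\
  &=\sum_{j,\alpha,\beta}|(L_j)_{\alpha\beta}|^2\lambda_\beta
    \log\frac{\lambda_\alpha}{\lambda_\beta}.
\end{align*}
By Equation~\ref{conj}, every $L\in\cA$ satisfies
\[
  \sum_{\alpha,\beta}|L_{\alpha\beta}|^2\frac{\lambda_\beta^2}{\lambda_\alpha}
  =\tr\bar L\rho\bar L^\dagger=\sum_xp_x|f_x|^2
  =\sum_{\alpha,\beta}|L_{\alpha\beta}|^2\lambda_\beta .
\]
Now $\ln t\ge1-1/t$, with equality only at $t=1$. Therefore $s(v)\ge0$, with
equality only when every $L_j$ commutes with $\rho$. These displacements
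never lengthen the string, and one of them shortens it exactly when the
source is not rigid.

With $\hat Q_b=\ind{\hat H\le b}$, we define
\begin{equation}
  \cG(b)=\sup\sum_k\bigl\|\hat\Pi\,\hat Q_b\,D(v_k)\,M_k\,\Omega\bigr\|^2 ,
  \label{Gdef}
\end{equation}
where the supremum is over finite families with $v_k\in\cC$, $M_k\in\cM$ and
$\sum_kM_k^\dagger M_k\le1$. Such a family describes a collective
measurement followed by a displacement that depends on its outcome. The
function in (A) will be
\begin{equation}
  F_\infty(a)=\E\,\cG(a\sigma-\sigma_0Z). \label{formula}
\end{equation}
For a source with a single sector this is just $\cG(a\sigma)$.

On the range of $\hat\Pi$, the variable $\Hq$ is normal and independent of
$\Hc$. So for $b<b'$,
\[
  \left|\sqrt{\cG(b')}-\sqrt{\cG(b)}\right|^2
  \le\bigl\|\hat\Pi\,\ind{b<\hat H\le b'}\bigr\|^2
  \le\frac{b'-b}{\sigma_1\sqrt{2\pi}} .
\]
Thus $\cG$ is continuous.

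\subsection{What an encoder can do} \label{achieve-sec}

The displacement $D(v)$ corresponds to a small rotation of each signal, and
the rotation depends on which signal it is. We show that a blind encoder can
imitate it. The construction is an infinitesimal version of the
overlap-increasing transformations studied in \cite{overlap}.

Take $v$, $J$ and $L_j$ as in Equation~\ref{cone}, with
$L_j\psi_x=f_{j,x}\psi_x$. For large $N$, the formula
\begin{equation}
  V\chi=(1-2\delta J)^{1/2}\chi\otimes\ket0
        +\sqrt\delta\sum_{j\ge1}L_j\chi\otimes\ket j
\end{equation}
defines an isometry from a signal to a signal and an ancilla. To describe its
effect, put
\begin{gather*}
  J_x=\ip{\psi_x}{J\psi_x}=\tfrac12\sum_j|f_{j,x}|^2,\qquad
  d_x=-(J-J_x)\psi_x,\\
  \Theta_x=\ket{d_x}\!\bra{\psi_x}-\ket{\psi_x}\!\bra{d_x},\qquad
  e_x=(1-2\delta J_x)^{1/2}\ket0+\sqrt\delta\sum_{j\ge1}f_{j,x}\ket j .
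\end{gather*}
The operator $X=(e^{-\delta\Theta_x}\otimes\bra{e_x})V$ on $\cH$ has the
expansion
\[
  X=1+\delta X_1+\delta^2X_2+O(\delta^3),\qquad
  X_1=-\Theta_x-J_x-J+\sum_j\bar f_{j,x}L_j .
\]
We have $\Theta_x\psi_x=d_x$, $\sum_j\bar f_{j,x}L_j\psi_x=2J_x\psi_x$ and
$\sum_jf_{j,x}L_j^\dagger\psi_x=2J\psi_x$. Hence
$X_1\psi_x=X_1^\dagger\psi_x=0$. For a unit vector $\chi=\psi_x+O(\delta)$,
it follows that
\[
  \ip{\chi}{X\chi}=\ip{\psi_x}{X\psi_x}+O(\delta^3).
\]
The unit vectors $V\psi_x$ and $e^{\delta\Theta_x}\psi_x\otimes e_x$ differ
by $O(\delta^{3/2})$, so $|\ip{\psi_x}{X\psi_x}|=1-O(\delta^3)$. We multiply
$e_x$ by the phase that makes $\ip{\psi_x}{X\psi_x}$ positive. This phase
does not depend on $\chi$, and now
\[
  \ip{e^{\delta\Theta_x}\chi\otimes e_x}{V\chi}=1+O(\delta^3).
\]

Apply this with $\chi=e^{i\delta A}\psi_x$ at each site. Since
$N\delta^3\to0$, the product of the overlaps tends to 1 uniformly in the
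labels. Therefore
\begin{equation}
  \left\|V^{\otimes N}U_N(A)\Psi_\bc
  -\Upsilon^{\otimes N}U_N(\zeta)U_N(A)\Psi_\bc\right\|\to0, \label{imitate}
\end{equation}
where $\zeta=-i\sum_x\Theta_x\otimes\proj x$ and $\Upsilon$ is the isometry
$\ket x\mapsto\ket x\otimes e_x$. The operator $\zeta$ is centered and
$\zeta\Psi=-iv$, so $e^{i\hat\zeta}=D(v)$. The isometry
$\Upsilon^{\otimes N}$ commutes with $\PiN$ and $Q$, so it has no effect on
the fidelity.

Now take a family $(v_k,M_k)$ from Equation~\ref{Gdef}. By Kaplansky's
density theorem \cite{opalg}, a contraction in the strong closure of a
$*$-algebra is a strong limit of contractions in the algebra. Applying this
to the matrix whose only non-zero column is $(M_k)$, we may assume that each
$M_k$ is a finite linear combination of operators $e^{i\hat A}$. Replace
each $e^{i\hat A}$ by $U_N(A)$ to obtain $M_{k,N}$.

The operators $\Sigma_N=\sum_kM_{k,N}^\dagger M_{k,N}$ are uniformly
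bounded. By Equation~\ref{clt}, their moments in $\Psi_\bc$ converge to those
of a distribution on $[0,1]$. So $\ind{\Sigma_N>1+\eta}\Psi_\bc\to0$ for each
$\eta>0$. The encoder performs the measurement with operators
\[
  (1+\eta)^{-1/2}\,M_{k,N}\,\ind{\Sigma_N\le1+\eta}.
\]
On outcome $k$ it applies $V^{\otimes N}$, built from $v_k$, and discards the
ancillas. By Equation~\ref{imitate}, this outcome contributes
$(1+\eta)^{-1}\|\PiN Qy_N\|^2+o(1)$, where
$y_N=U_N(\zeta_k)M_{k,N}\Psi_\bc$.

Let $y=D(v_k)M_k\Omega$. By Equation~\ref{clt}, the spectral measure of
$H_0^{(N)}$ in $y_N$ converges weakly to that of $\hat H$ in $y$, which has
no atoms. Approximate $\ind{t\le b}$ in mean square, for the limiting
measure, by a trigonometric polynomial. The mean square error at finite $N$
converges to the limiting error, and Equation~\ref{clt} applies to the
polynomial. Hence $\|\PiN Qy_N\|\to\|\hat\Pi\hat Q_by\|$. Letting
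$\eta\to0$, we conclude that
\begin{equation}
  \liminf_NG(b|\bc)\ge\cG(b). \label{lower}
\end{equation}

\subsection{What an encoder cannot do} \label{converse-sec}

An arbitrary encoder need not resemble the one just described. We will use
only the fact that it cannot act on the labels.

\paragraph{Strategies.}
Define a {\em strategy} to consist of a separable Hilbert space $\cR$, an
observable $v$ on $\cR$ with values in $\cC$, and a vector
$u\in\cF\otimes\cR$ such that
\begin{equation}
  \|Yu\|\le\|Y\Omega\| \label{dominate}
\end{equation}
for every finite linear combination $Y$ of operators $e^{i\hat B}$. Its
{\em value} is $\|\hat\Pi\hat Q_bD(v)u\|^2$, where $D(v)$ is the displacement
controlled by $v$. We first show that the value is at most $\cG(b)$.

Expand $u=\sum_ku_k\otimes\ket k$ in any orthonormal basis of $\cR$. Define
$M_kY\Omega=Yu_k$, and let $M_k$ vanish on the orthogonal complement of the
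vectors $Y\Omega$. By Equation~\ref{dominate} this is well defined and
$\sum_kM_k^\dagger M_k\le1$. Also $u_k=M_k\Omega$, and $M_k$ commutes with
every $e^{i\hat B}$.

Araki's duality theorem \cite{araki} says that, for a real subspace
$\mathcal V\subseteq\cK_0$, the commutant of $W(\mathcal V)$ is generated by
the $W(y)$ with $\Im\ip{y}{\mathcal V}=0$. Suppose then that
$\ip{y}{B\Psi}$ is real for all $B$. Regard the components $y_c$ and $\Psi_c$
as matrices with rows indexed by $\cH_c$ and columns by labels. Since
$y_c\perp\Psi_c$, the condition says that
$y_c^\dagger\Psi_c=\Psi_c^\dagger y_c$. The matrix $\Psi_c\Psi_c^\dagger$ is
invertible, so $y_c=A_c\Psi_c$ with
$A_c=(\Psi_c\Psi_c^\dagger)^{-1}\Psi_cy_c^\dagger$. This $A_c$ is Hermitian
because $\Psi_c^\dagger A_c\Psi_c$ is. Thus $y$ has the form $A\Psi$, and it
follows that $M_k\in\cM$.

Finally, approximate $v$ pointwise by functions of $v$ that take finitely
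many values in $\cC$. By dominated convergence, this changes $D(v)u$ as
little as we like. Choose the basis $\ket k$ to diagonalize the
approximation, and keep finitely many $k$. We obtain a family of the kind
allowed in Equation~\ref{Gdef}. So no strategy has a value above $\cG(b)$.

\paragraph{Bounded fluctuations.}
We now extract a strategy from a sequence of optimal encoders. Put
\[
  u_N=\sum_kQK_k\Psi_\bc\otimes\ket k,\qquad w_N=\PiN u_N ,
\]
so that $G(b|\bc)=\|w_N\|^2=\ip{w_N}{u_N}$. For any operator $Y$ on the
labels,
\begin{equation}
  \|Yu_N\|\le\|Y\Psi_\bc\|. \label{nosignal}
\end{equation}
Call a bounded sequence $y_N$ {\em tame} if $\|\xi^{(N)}y_N\|$ is bounded for
every centered $\xi$. We claim that $w_N$ is tame.

The $N$ terms of $(1-\PiN)\xi^{(N)}\PiN$ have orthogonal ranges, so
\begin{equation}
  \bigl\|[\xi^{(N)},\PiN]\bigr\|\le\|\xi\|. \label{commutator}
\end{equation}
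This settles the claim for all $\xi$ with $\Pi\xi\Pi=0$. Together with
Equation~\ref{nosignal} and $\|B^{(N)}\Psi_\bc\|\le\|B\|$, it also gives
$\|B^{(N)}w_N\|\le2\|B\|$.

In the basis $\psi_x\otimes\ket x$ of the range of $\Pi$, the operator
$\Pi B\Pi$ has entries $B_{xx'}\ip{\psi_x}{\psi_{x'}}$. It can therefore be
any centered matrix supported on the diagonal and the edges of our graph. One
such matrix is the real matrix $\Xi$ of the quadratic form
\[
  \sum_{{\rm edges}\ xx'}
  \left|\frac{y_x}{\sqrt{p_x}}-\frac{y_{x'}}{\sqrt{p_{x'}}}\right|^2 .
\]
Its kernel is the range of $P$, so after scaling $\Xi\ge\Pi-P$. Let
$\hat n=\sum_i(1-P)_i$. On the range of $\PiN$, the operator $\sum_i\Xi_i$
commutes with $\hat n$ and is at least as large. Writing $\Xi=\Pi B\Pi$, we
get
\[
  \delta\|\hat nw_N\|\le\|\PiN B^{(N)}w_N\|\le2\|B\| .
\]
If $\xi\Psi=0$, then $\xi^{(N)}$ commutes with $\hat n$ and
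$\|\xi^{(N)}w_N\|\le\delta\|\xi\|\,\|\hat nw_N\|$. This settles the claim for
a third kind of operator.

Every centered $\xi$ is a sum of these three kinds. To see this, note first
that every $y\in(\Pi-P)\cK$ equals $\Pi B\Psi$ for some $B$. Its real part is
produced by a diagonal matrix. Its imaginary part is produced by $i[\Xi,T]$,
where $T$ is a real diagonal matrix with $\Xi T\Psi=\Im y$. Next, for
$y\in\cK_0$ define
\[
  \xi_y=\sum_cq_c^{-1/2}\bigl(\ket{y_c}\!\bra{\Psi_c}+\ket{\Psi_c}\!\bra{y_c}\bigr),
\]
so that $\xi_y\Psi=y$. Given $\xi$, choose $B$ with $\Pi B\Psi=\Pi\xi\Psi$
and let $y=(\xi-B)\Psi$. Then $\Pi\xi_y\Pi=0$ and $(\xi-B-\xi_y)\Psi=0$. This
proves that $w_N$ is tame.

Conjugation by $U_N(\xi')$ changes $\xi^{(N)}$ by an operator of norm at
most $2\|\xi\|\|\xi'\|$. Hence every $U_N(\xi')$ preserves tameness.

\paragraph{The limit.}
Take limits along a free ultrafilter on which $G(b|\bc)$ tends to its upper
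limit. Bounded sequences of vectors, modulo those whose norm tends to zero,
form a Hilbert space. In it, $u_N$ and $w_N$ define vectors $u_\infty$ and
$w$, and the $U_N(\xi)$ define unitary operators $U(\xi)$. Let $\cS$ be the
closed span of the vectors $U(\xi_1)\cdots U(\xi_m)w$. Tame sequences are
dense in $\cS$, and the projection onto $\cS$ commutes with every $U(\xi)$.

An operator $O$ that preserves the sectors is a linear combination of
centered operators and sector projections. So on tame sequences, the average
$N^{-1}\sum_iO_i$ acts in the limit as the number $\ip{\Psi}{O\Psi}$. At each
site,
\[
  e^{i\delta\xi}e^{i\delta\xi'}
  =e^{i\delta(\xi+\xi')}e^{-\delta^2[\xi,\xi']/2}+O(\delta^3).
\]
Multiplying over sites, we find that on $\cS$
\[
  U(\xi)U(\xi')=e^{-i\Im\ip{\xi\Psi}{\xi'\Psi}}\,U(\xi+\xi').
\]
Tameness also makes $U(\xi)$ strongly continuous in $\xi$ on $\cS$, so $\cS$
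is separable. The spectral measures of $\xi^{(N)}$ in a tame sequence have
bounded second moments. They therefore converge weakly to the spectral
measure of the generator of $U(t\xi)$.

By the Stone-von Neumann theorem \cite{opalg}, a strongly continuous
representation of the Weyl relations for finitely many modes is a multiple of
the Fock representation. Thus $\cS=\cF\otimes\cR$, with
$U(\xi_y)=W(y)\otimes1$. The $U(\xi)$ with $\xi\Psi=0$ commute with all the
others, so they form a commutative group acting on $\cR$. By the spectral
theorem there is an observable $C$ on $\cR$, whose values are
sector-preserving Hermitian matrices on $\cK_0$, such that
\begin{equation}
  U(\xi)=W(\xi\Psi)\otimes e^{i\tr C\xi} \label{rep}
\end{equation}
for every centered $\xi$.

If $\xi\ge0$ and $\xi\Psi=0$, then $\xi^{(N)}\ge0$, and so $\tr C\xi\ge0$.
Hence $C\ge0$. Next, $u_N$ lies in the range of $\Gamma^{\otimes N}$, so
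Equation~\ref{gap} gives $\|\hat mw_N\|\le\sup_mm\theta^m$. For
$\xi=1-\Pi_\cA$ we have $\xi^{(N)}=\delta\hat m$, and therefore
$U(t\xi)w=w$ for all $t$. As $U(t\xi)$ commutes with every $U(\xi')$, it is
the identity on $\cS$. Hence $\tr C(1-\Pi_\cA)=0$.

Every value of $C$ thus has the form $\sum_j\proj{L_j\Psi}$ with
$L_j\in\cA$. Since $L\mapsto L\Psi$ is injective,
$J=\frac12\sum_jL_j^\dagger L_j$ is a linear function of $C$. So are the
orthogonal vectors
\[
  z=(\Pi-P)J\Psi,\qquad v=-(1-\Pi)J\Psi\in\cC .
\]
Because $B$ commutes with $L_j$, and because $L_j\psi_x=f_{j,x}\psi_x$,
\begin{align*}
  \tr CB&=2\ip{B\Psi}{J\Psi}=2\Re\ip{B\Psi}{z-v},\\
  \tr CH_0&=\sum_{j,x}p_x|f_{j,x}|^2\ip{\psi_x}{H_0\psi_x}=2\Re\ip{H_0\Psi}{z}.
\end{align*}
Equations~\ref{weyl} and~\ref{rep} now give
\begin{equation}
  U(B)=D(z-v)^\dagger e^{i\hat B}D(z-v),\qquad
  U(tH_0)=D(z)^\dagger e^{it\hat H}D(z). \label{displaced}
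\end{equation}

\paragraph{The limit is a strategy.}
Let $u_\cS$ be the projection of $u_\infty$ onto $\cS$, and put
$u=D(z-v)u_\cS$. Equations~\ref{nosignal}, \ref{clt} and~\ref{displaced} show
that $u$ satisfies Equation~\ref{dominate}. So $(\cR,v,u)$ is a strategy.

For a tame $y\in\cS$, we use $u_N=Qu_N$ and the continuous spectrum of
$\hat H$ to obtain
\[
  |\ip{y}{u_\cS}|\le\lim\|Qy_N\|=\|\hat Q_bD(z)y\|.
\]
The inequality between the outer terms extends to all $y\in\cS$. Since
$D(z)u_\cS=D(v)u$, it implies
\begin{equation}
  \hat Q_bD(v)u=D(v)u. \label{support}
\end{equation}

For $y\in(1-\Pi)\cK$ we have $\Pi\xi_y\Pi=0$, and so
\[
  \Pi e^{i\delta\xi_y}\Pi=\Pi\exp(-\delta^2\Pi\xi_y^2\Pi/2)+O(\delta^3).
\]
Multiplying over sites gives $\ip{w}{W(y)w}=e^{-\|y\|^2/2}\|w\|^2$. This is
the characteristic function of the vacuum of these modes, so $\hat\Pi w=w$.
Also, $D(z)$ commutes with $\hat\Pi$. Therefore
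\[
  \|w\|^2=\ip{w}{u_\cS}=\ip{D(z)w}{\hat\Pi\hat Q_bD(v)u}
  \le\|w\|\,\|\hat\Pi\hat Q_bD(v)u\| .
\]
The value of our strategy is thus at least $\limsup_NG(b|\bc)$, and it is at
most $\cG(b)$. With Equation~\ref{lower}, this proves that
\begin{equation}
  \lim_NG(b|\bc)=\cG(b). \label{limit}
\end{equation}
It also proves that the value $\cG(b)$ is attained by a strategy that obeys
Equation~\ref{support}.

\subsection{Counting the qubits} \label{count-sec}

The function $G(b|\bc)$ is non-decreasing in $b$ and $\cG$ is continuous. So
the convergence in Equation~\ref{limit} is uniform on bounded intervals. Now
let $\bc$ be random. Its frequencies tend to $q$ almost surely. If
$(t_N-NS)/(\sigma\sqrt N)\to a$, the first argument of $G$ in
Equation~\ref{condition} converges in distribution to $a\sigma-\sigma_0Z$.
Hence $G_N(t_N)$ tends to the right side of Equation~\ref{formula}. By
Equation~\ref{reduce} with $\gamma=\log N$, so does $F_N(\ell_N)$.

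To invert this limit we must show that $\cG(b')>\cG(b)$ whenever $b'>b$. Take
an optimal strategy at $b$ that obeys Equation~\ref{support}, and put
$y=\hat\Pi D(v)u$. Then $\ip{y}{D(v)u}=\cG(b)$, which is positive because it
is at least $\|\hat\Pi\hat Q_b\Omega\|^2$.

We saw that $u=\sum_kM_k\Omega\otimes\ket k$ with $M_k\in\cM$. So there is a
vector $u_0=e^{i\hat A}\Omega\otimes e$ with $\ip{y}{D(v)u_0}\ne0$, where $e$
is a unit vector in a spectral subspace on which $v$ is bounded. Consider the
non-zero complex measure
\[
  \nu(I)=\ip{y}{\ind{\hat H\in I}D(v)u_0}.
\]
Since $\|\hat\Pi D(y')\Omega\|=\exp(-\|(1-\Pi)y'\|^2/2)$ for every
$y'\in\cK_0$, the Fourier transform of $\nu$ is bounded by
$\exp(-\sigma_1^2t^2/2+O(|t|))$. Thus $\nu$ has an analytic density, and
$\nu(I)\ne0$ for some interval $I\subset(b,b']$. Adjust the phase of $u_0$ so
that $\nu(I)>0$.

Put $u_1=\ind{\hat H-s(v)\in I}\,u_0$. The observable $\hat H-s(v)$ commutes
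with every $e^{i\hat B}$, and $u$ and $u_1$ lie in orthogonal spectral
subspaces of it. So $\sqrt{1-\eta^2}\,u+\eta u_1$ satisfies
Equation~\ref{dominate}. Its value at $b'$ is
$\cG(b)+2\eta\,\nu(I)+O(\eta^2)$, which exceeds $\cG(b)$ for small $\eta>0$.

Hence $F_\infty$ is continuous and strictly increasing. The bounds in the
next section place it between $\Phi_r$ and $\Phi$, so its range is $(0,1)$.
Since $F_N(\ell)$ is non-decreasing in $\ell$, Equation~\ref{rate} follows.
This proves (A).

\subsection{Between projection and visible coding}

Suppose that the source is not rigid, and choose $v\in\cC$ with
$s=s(v)>0$. Let the encoder test whether the string is too long. If it is,
the encoder shortens it instead of giving it up. In Equation~\ref{Gdef} this
is the family
\[
  (v_1,M_1)=(0,\hat Q_b),\qquad (v_2,M_2)=(v,1-\hat Q_b).
\]
The first term is the vacuum average of $\Phi((b-\Hc)/\sigma_1)^2$. In
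Equation~\ref{formula} it contributes exactly $\Phi_r(a)$.

The second term is at least
$|\ip{\Omega}{\ind{b-s<\hat H\le b}D(v)\Omega}|^2$. With
$\tau=\|H_0\Psi\|$, Equation~\ref{weyl} gives
\[
  \ip{\Omega}{e^{it\hat H}D(v)\Omega}
  =e^{-\|v\|^2/2}\,e^{-its/2-t^2\tau^2/2}.
\]
This is a multiple of a normal characteristic function, so our lower bound
equals
\begin{equation}
  e^{-\|v\|^2}\left[\Phi\!\left(\frac{b+s/2}{\tau}\right)
  -\Phi\!\left(\frac{b-s/2}{\tau}\right)\right]^2>0. \label{gain}
\end{equation}
This proves (C).

For an upper bound, take any source with $r<1$ and any family in
Equation~\ref{Gdef}. Represent $\Hc$ and $\Hq/\sigma_1$ as multiplication by
variables $h$ and $t$. Let $f_k(h,t)$ be their joint density in $M_k\Omega$,
taken with respect to the vacuum distribution of $h$ and Lebesgue measure in
$t$. Since $M_k$ commutes with both variables,
$\sum_kf_k(h,t)\le\varphi(t)$. The displacement $D(v_k)$ leaves $h$ alone and
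lowers $t$ by $s_k=s(v_k)/\sigma_1\ge0$. The projection $\hat\Pi$ is
dominated by the projection onto the wave function $\sqrt{\varphi(t)}$ in the
$t$ mode. Hence the sum in Equation~\ref{Gdef} is at most
\begin{equation}
  \E_h\sum_k\left(\int_{-\infty}^{(b-h)/\sigma_1}
  \sqrt{\varphi(t)f_k(h,t+s_k)}\;dt\right)^2. \label{oneD}
\end{equation}

Fix $h$, write $a'=(b-h)/\sigma_1$, and call the integrals $I_k$. Then
$(\sum_kI_k^2)^{1/2}$ is the maximum of $\sum_k\sqrt{\mu_k}\,I_k$ over
probability vectors $(\mu_k)$. By the Cauchy-Schwarz inequality,
\[
  \sum_k\sqrt{\mu_k}\,I_k
  =\int\sum_k\sqrt{\mu_k\varphi_{a'}(t-s_k)f_k(h,t)}\;dt
  \le\int\sqrt{\varphi(t)\sum_k\mu_k\varphi_{a'}(t-s_k)}\;dt ,
\]
and equality holds for suitable $f_k$ with $\sum_kf_k\le\varphi$. So the
supremum of $\sum_kI_k^2$ over all such $f_k$ and $s_k$ is $g(a')$. Averaging
over $h$ and $Z$ gives the first inequality in (D).

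The Cauchy-Schwarz inequality also gives $g(a)\le\Phi(a)$. Suppose that
equality held. Then some sequence of densities $\mu_n*\varphi_a/\Phi(a)$ would
converge to $\varphi$ in $L^1$. The $\mu_n$ would be tight, and a limit point
$\mu$ would satisfy $\mu*\varphi_a/\Phi(a)=\varphi$. But by Cram\'er's theorem
\cite{cramer}, independent variables with a normal sum are each normal or
constant, and $\varphi_a/\Phi(a)$ is neither. So $g(a)<\Phi(a)$ for every $a$.
Since $\E\,\Phi((a-\sqrt rZ)/\sqrt{1-r})=\Phi(a)$, this completes the proof of
(D).

The upper bound is attained by the simplest quantum source. Up to phases, two
distinct non-orthogonal signals can be written
\[
  \psi_\pm=\sqrt\lambda\,\ket0\pm\sqrt{1-\lambda}\,\ket1,\qquad
  \tfrac12<\lambda<1 .
\]
If they are equally likely, there is one sector and $r=0$. The operator
\[
  L=\sqrt{\frac{1-\lambda}{\lambda}}\;\ket1\!\bra0
   +\sqrt{\frac{\lambda}{1-\lambda}}\;\ket0\!\bra1
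\]
satisfies $L\psi_\pm=\pm\psi_\pm$, and $L^\dagger L$ is a constant plus a
positive multiple of $H$. Thus $\cC$ contains every negative multiple of
$H_0\Psi$. For these vectors, $D(v)$ is a pure translation of the wave
function in $t=\hat H/\sigma$, and it leaves the other modes in the vacuum.
Multiplication by $\sqrt{f_k(t)/\varphi(t)}$ belongs to $\cM$. With these
choices the sum in Equation~\ref{Gdef} equals the bound in
Equation~\ref{oneD}. Therefore $F_\infty=g$, which is (E).

\subsection{Remarks}

The gain from shortening is substantial. Take two equally likely signals and
$a=0$, so that $NS+o(\sqrt N)$ qubits are kept. Projection gives the limiting
fidelity $1/4$, and visible coding gives $1/2$. Equation~\ref{gain}, with
$v=-H_0\Psi/\sigma$ and $s=2\sigma$, shows that the best blind code has
\[
  0.42<\frac14+\frac{(2\Phi(1)-1)^2}{e}\le g(0)<\frac12 .
\]
Nothing of this kind happens for entanglement fidelity, where projection is
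exactly optimal \cite{FG}. The ancillas of Section~\ref{achieve-sec} carry
away information about the labels. This damages the coherence between
different signal strings, which average fidelity does not test.

In every case the limit is reached by processing the signals, encoding them
in an indeterminate-length code, and truncating. The code need not act on the
whole block. If the block is cut into $m$ pieces, and their Shannon-Fano
codewords are simply condensed as in \cite{SW}, the total length exceeds the
ideal length by less than $m$. Any $m=o(\sqrt N)$ gives the same limit.

For sources that are not rigid, the answer is exact but variational. We have
not found a closed form even for $g$, and we have no estimate of the
remainder in Equation~\ref{rate} better than $o(\sqrt N)$. Other optimizations
of the fidelity with a normal density arise in the work of Kumagai and
Hayashi on random number conversion \cite{KH}, and their methods may help to
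evaluate Equation~\ref{gdef}.

\end{document}
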